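\documentclass[pre]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\state}[1]{\par\medskip\noindent\textbf{#1.}\ }
\newcommand{\pf}{\par\smallskip\noindent\textit{Proof.}\ }
\newcommand{\qend}{\hfill$\square$\par\medskip}

\begin{document}

\title{Cascades of Noise-induced Statistical Periodicity in Random Lasota-Mackey Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that noise induces statistical periodicity in chaotic Lasota-Mackey
maps, a phenomenon so far seen only numerically. For steep maps and small
noise, the eigenvalues of the transfer operator near the unit circle are
described by an explicit polynomial attached to two Farey neighbours. This
gives the period, the almost cyclic sets and the lifetime of the oscillation.
At every irrational rotation number the affine map has an infinite cascade of
periods, which fills a set of noise levels of logarithmic density one. Every
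finite part of such a cascade also occurs in smooth, exponentially mixing
maps, where it is accompanied by a negative Lyapunov exponent.
\end{abstract}

\maketitle

Weak noise has little effect on the statistics of a uniformly hyperbolic
system \cite{Kifer}, but one-dimensional maps that combine expansion with
contraction can respond to it qualitatively. The best known case is
noise-induced order \cite{MT}, a change of the Lyapunov exponent from positive
to negative, which has been established by computer-assisted proofs
\cite{GMN,CSNG} and by analytic criteria \cite{Nisoli}. These results concern
the stationary density. The approach to that density is governed by the rest
of the spectrum of the transfer operator, where noise-induced effects are
known mainly from simulations. In this paper we determine the leading part of
this spectrum for random Lasota-Mackey maps. We use it to prove that noise can
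make the densities of a mixing chaotic map oscillate, with any given period,
for a time much longer than all other transients.

The classical example is the Nagumo-Sato map \cite{NS,Keener} with noise,
\begin{equation}
x_{n+1}=\alpha x_n+\lambda+\theta\xi_n \pmod 1 ,
\label{affine}
\end{equation}
where $0<\alpha<1$ and the $\xi_n$ are independent and uniform on $[0,1]$.
Lasota and Mackey \cite{LM} observed densities of period $3$ for $\alpha=1/2$,
$\lambda=17/30$; see also \cite{PM}. Kaijser \cite{Kaijser} proved that this
oscillation eventually dies out, and Nakamura \cite{Nakamura} located the
noise threshold that separates exact asymptotic periodicity from asymptotic
stability. These works do not determine the periods or the lifetimes of the
oscillations that remain in the asymptotically stable case.

Sato and Padberg-Gehle \cite{SP} replaced the jump by the sigmoid
$\sigma(v)=1/(1+e^{-v})$ of the neuron model \cite{Aihara}, obtaining the
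random Lasota-Mackey map
\begin{equation}
x_{n+1}=\alpha x_n+\lambda-\sigma\bigl(\beta(\alpha x_n+\lambda-1)\bigr)+\theta\xi_n .
\label{smooth}
\end{equation}
Their computations indicate that a chaotic map of this family acquires, under
noise, eigenvalues very close to the third or sixth roots of unity. They called
this noise-induced statistical periodicity. Chihara et al.\ \cite{CSNG} later
certified three sign changes of the Lyapunov exponent in this family, and noted
that slow mixing obstructs their method in the statistically periodic regime.
Small-noise spectra are known for fixed phase-locked circle maps
\cite{Mayberry,BM}. Here the locking is created by the noise, and its period
changes with $\theta$.

Put $u=x-(1-\lambda)/\alpha$, $a=1-(1-\lambda)/\alpha$ and
$\epsilon=1/(\alpha\beta)$. Then (\ref{smooth}) becomes
\begin{equation}
u_{n+1}=f(u_n)+\theta\xi_n,\qquad f(u)=\alpha u+a-\sigma(u/\epsilon).
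\end{equation}
For $\epsilon=0$ we replace the sigmoid by $H=1_{[0,\infty)}$. This is
(\ref{affine}) after a change of variable and a rescaling of $\theta$.
Throughout, $\alpha$ is fixed, $0<a<a':=a+\theta<1$, and
$e^{-1/\epsilon}\le1-\alpha$. Constants $C$, and those implicit in $O(\cdot)$
and $\asymp$, depend only on $\alpha$ unless stated otherwise.

On $X=[-1,1]$ convexity gives
$|\sigma(u/\epsilon)-H(u)|\le e^{-|u|/\epsilon}\le1-\alpha|u|$. Hence
$f(X)\subset[a-1,a]$, and densities on $X$ evolve by the Markov operator
\begin{equation}
P\phi(u)=\frac1\theta\int_X 1_{[0,\theta]}\bigl(u-f(v)\bigr)\phi(v)\,dv .
\end{equation}
It maps $L^1$ boundedly into the functions of bounded variation, so it is
compact. Let $P_0$ be the operator with $\epsilon=0$, and let $\|\cdot\|$
denote the $L^1$ norm. Integrating $2\min(1,e^{-|u|/\epsilon}/\theta)$ gives
the second of the bounds
\begin{equation}
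\|P\phi\|_\infty\le\frac{\|\phi\|}{\theta},\qquad
\|(P-P_0)\phi\|\le4\theta\kappa\|\phi\|_\infty,\qquad
\kappa:=\frac\epsilon\theta\log\frac e\theta .
\label{pert}
\end{equation}

By the spectral decomposition theorem \cite{KL}, $P^n\phi$ approaches a
combination of finitely many densities with disjoint supports that $P$
permutes. If there is only one, $P$ is \emph{asymptotically stable}. To make
the notion of \cite{SP} quantitative, we call $P$ \emph{statistically periodic
with period $q$ and defect $\nu$} if the following holds for some $m\ge q$. The
eigenvalues with $|\gamma|^m\ge2/3$ are $q$ simple eigenvalues $\gamma_\omega$,
one for each $q$th root of unity $\omega$, and
$|\gamma_\omega-\omega|\le\nu/m$. The oscillation then outlives all other modes
by a factor of order $1/\nu$ or more. We call $f$ \emph{chaotic} if it maps $X$
into an interval on which it is topologically exact and has an exponentially
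mixing, absolutely continuous invariant probability with positive Lyapunov
exponent.

\state{Theorem 1}
\emph{Let $0<\alpha<1$, $q\ge2$, $N\ge1$ and $\nu>0$. There are $\lambda$ and
$\beta<\infty$, noise levels $\theta^{(1)}>\dots>\theta^{(N)}>0$ and periods
$q=q^{(1)}<\dots<q^{(N)}$ such that
(a) the deterministic map is chaotic;
(b) $P$ is asymptotically stable for every $\theta\in(0,1-a)$;
(c) for $\theta$ near $\theta^{(i)}$, $P$ is statistically periodic with period
$q^{(i)}$ and defect $\nu$, and the Lyapunov exponent is at most
$\log\alpha+\nu$.}
\medskip

We obtain this from a description of the spectrum (Theorems 2--4) and a
construction of chaotic parameters (Proposition 5). The starting point is the
Farey structure of the deterministic affine map \cite{Keener,BC,LN}, which we
need for inputs that vary in time:
\begin{equation}
u_{n+1}=\alpha u_n+a_n-H(u_n),\qquad a_n\in J:=[a,a'] .
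\label{input}
\end{equation}
For a binary word $w=w_0\dots w_{n-1}$ put
$F_w(u)=\alpha^nu+\sum_j\alpha^{n-1-j}(a_j-w_j)$. This is $u_n$ when $u_0=u$
and the itinerary $H(u_0)\dots H(u_{n-1})$ equals $w$. If all inputs equal $t$,
we write
\begin{equation}
F_w^t(u)=\alpha^nu+(1-\alpha^n)\frac{t-b(w)}{1-\alpha},\qquad
b(w)=\frac{1-\alpha}{1-\alpha^n}\sum_j\alpha^{n-1-j}w_j .
\end{equation}

Generate pairs of words from $(0,1)$ by giving $(V,W)$ the children $(V,WV)$
and $(VW,W)$. Let $V$ have length $s$ and $p'$ ones, let $W$ have length $q$
and $p$ ones, and put $m=q+s$. Then $p'/s<p/q$ are Farey neighbours, and every
fraction in $(0,1)$ is the mediant $M=(p+p')/m$ of exactly one pair. Its
\emph{tongue} is
\[
I_M=[a_-(M),a_+(M)]:=[b(WV),b(VW)] .
\]
We set $I_{0/1}=(-\infty,0]$ and $I_{1/1}=[1,\infty)$. In every pair,
$b(V)=a_+(p'/s)$ and $b(W)=a_-(p/q)$.

By induction, $WV$ begins with $10$, $VW$ begins with $01$, and their other
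letters agree. So $F^t_{WV}-F^t_{VW}=(1-\alpha)\alpha^{m-2}$. Evaluating the
left side directly, and also as a difference of compositions, gives
\begin{equation}
|I_M|=\frac{(1-\alpha)^2\alpha^{m-2}}{1-\alpha^m},\qquad
\Gamma:=b(W)-b(V)=\frac{(1-\alpha)^2\alpha^{m-2}}{(1-\alpha^q)(1-\alpha^s)} .
\label{len}
\end{equation}
Both are $\asymp\alpha^m$. Since $b(WV)$ and $b(VW)$ are strict convex
combinations of $b(V)$ and $b(W)$, the tongues are disjoint and ordered like
their fractions. They are the known mode-locking intervals, and the values of
$a$ in no tongue are those with irrational rotation number \cite{BC,LN}.

Call $J$ \emph{admissible} for $(V,W)$ if $a_-(p'/s)\le a<b(W)$ and
$b(V)<a'\le a_+(p/q)$.

\state{Lemma}
\emph{Let $J$ be admissible, and put $D=[d_-,d_+)=[F_W^a(0),F_V^{a'}(0))$.
Orbits of (\ref{input}) with arbitrary inputs in $J$ have these properties.}

\emph{(i) If $u_0\in D$ and $u_0\ge0$, the itinerary begins with $W$ and
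$u_q\in D$. If $u_0\in D$ and $u_0<0$, it begins with $V$ and $u_s\in D$.
Thus a visit to $D$ starts a decomposition of the itinerary into blocks $V$ and
$W$. We call the times at which blocks begin its cuts.}

\emph{(ii) Every orbit starting in $X$ visits $D$ by time $m$.}

\emph{(iii) There is $k_0$, depending only on the pair, such that two
decompositions of one orbit, both started by time $n$, agree from time $n+k_0$
on.}

\pf For the pair $(0,1)$ we have $D=[a-1,a')$, and the claims are immediate.
If $J$ is admissible for a child, it is admissible for the parent, so we may
use induction.

For the child $(V,WV)$ the new interval is $D'=[F_V^a(d_-),d_+)$, which lies in
$D$ by (i). Admissibility gives $a'\le b(VW)$. Hence for $u\in[0,d_+)$,
\[
F_W(u)<F_W^{a'}(d_+)=F_{VW}^{a'}(0)\le0 ,
\]
so $W$ is always followed by $V$. Also $F_V$ maps $[d_-,0)$ into $D'$. This
proves (i).

An orbit in $D\setminus D'$ is negative and reaches $D'$ in $s$ steps. Since
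$m$ increases by $s$, (ii) follows.

Apart from the first one, the cuts of the child are exactly the cuts of the
parent that end a block $V$. Once two parent decompositions share a cut, the
child decompositions therefore share one within $q+s$ steps, and agree
afterwards. This proves (iii).

For the child $(VW,W)$ we have $D'=[d_-,F_W^{a'}(d_+))$, and
$F_V(u)\ge F_{WV}^a(0)\ge0$ on $[d_-,0)$. The same argument applies with $V$
and $W$ exchanged.\qend

From now on $J$ is not contained in a tongue. Start at $(0,1)$, and pass to
$(V,WV)$ if $a'\le a_+(M)$, or to $(VW,W)$ if $a\ge a_-(M)$. Each step
preserves admissibility. The descent stops. Indeed, if $q$ and $s$ both tended
to infinity, (\ref{len}) would force $\theta=0$. If $W$ were eventually
constant, then $a_-(p'/s)\to b(W)$ would contradict $a<b(W)$, and likewise for
$V$. We thus reach the unique pair with
\begin{equation}
a_-(p'/s)\le a<a_-(M)<a_+(M)<a'\le a_+(p/q).
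\label{pair}
\end{equation}

Let $G$ be the distribution function of
$Y=(1-\alpha)\sum_{j\ge0}\alpha^j\xi_j\in[0,1]$. It satisfies
$G(1-\eta)=1-G(\eta)$, and for $\alpha=1/2$ it is the Fabius function
\cite{Fabius}. For the pair (\ref{pair}) define
\begin{equation}
\eta=\frac{b(W)-a}\theta,\quad \eta'=\frac{a'-b(V)}\theta,\quad
g=G(\eta),\quad h=G(\eta'),\quad
\zeta=\min\{\alpha^q+\alpha^s,\sqrt\eta,\sqrt{\eta'}\}.
\end{equation}
Since $\eta+\eta'>1$, we have $g+h\ge1$. We will also use
\begin{equation}
\Gamma\le C\theta,\qquad\text{and}\qquad
\alpha^s\le C\eta\ \text{ if }\ \eta\le1/2 .
\label{basic}
\end{equation}
The first bound holds because $I_M\subset J$. For the second, $a'>b(W)$ forces
$q\ge2$, and then $\theta/2\le|I_{p/q}|\le C\alpha^q$, while
$\eta\theta\ge|I_M|\asymp\alpha^m$.

Put
\begin{align}
\Pi(\gamma)&=(\gamma^q-1)(\gamma^s-1)+g(\gamma^s-1)+h(\gamma^q-1),\label{Pi}\\
\mathcal E(\gamma)&=C_0\zeta\bigl(g|\gamma^s-1|+h|\gamma^q-1|\bigr)+C_0m\kappa,
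\end{align}
and $\Omega=\{2/3\le|\gamma|^m\le3/2\}$. The polynomial $\Pi$ belongs to a
chain of blocks in which $W$ is followed by $V$ with probability $g$, and $V$
by $W$ with probability $h$.

\state{Theorem 2}
\emph{There are $C_0,\zeta_0>0$, depending only on $\alpha$, such that the
following holds whenever $\zeta\le\zeta_0$. Every eigenvalue of $P$ in $\Omega$
satisfies $|\Pi|\le\mathcal E$. If $|\Pi|>\mathcal E$ on the boundary of a
closed Jordan domain in $\Omega$, the domain contains as many eigenvalues of
$P$ as zeros of $\Pi$, counted with multiplicity.}

\pf The symmetry $u\mapsto-u$, $a_n\mapsto1-a_n$ exchanges the roles of $V$ and
$W$, so we may assume $\eta\le\eta'$. Then $h\ge1/2$, and
$\alpha^s\le C\zeta$ by (\ref{basic}). For small $\zeta_0$ it follows that
$q\ge2$, that $s$ is large, and that $|\gamma|^{-1}\le\alpha^{-1/4}$ on
$\Omega$. Let $\gamma\in\Omega$. In the first three steps $\epsilon=0$.

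\smallskip\emph{Step 1: the blocks.}
The random maps $F_W$ and $F_V$ both preserve the interval
\[
D^*=\Bigl[-\frac{\eta\theta}{1-\alpha},\frac{\eta'\theta}{1-\alpha}\Bigr]\supset D,
\qquad |D^*|=\frac{\theta+\Gamma}{1-\alpha}\le C\theta .
\]
Let $K_W$ and $K_V$ be their Markov operators on $L^1(D^*)$. Their stationary
densities $\pi_W$ and $\pi_V$ are the laws of
$(a+\theta Y-b(W))/(1-\alpha)$ and $(a+\theta Y-b(V))/(1-\alpha)$. Writing
$1_+$ and $1_-$ for restriction to $u\ge0$ and $u<0$, we have
$\int1_-\pi_W=g$ and $\int1_+\pi_V=h$.

Put $U_W\phi=K_W\phi-\pi_W\int\phi$, so that
$U_W^n\phi=K_W^n\phi-\pi_W\int\phi$, and define $U_V$ likewise. After $n\ge1$
blocks $W$, the laws started from $u$ and $v$ are translates by
$\alpha^{qn}(u-v)$, and both contain a final summand $\theta\xi$. Their
distance is thus at most $2\alpha^{qn}|u-v|/\theta$. Moreover
$F_W(u)\ge\min D^*+\theta\xi$, where $\xi$ is the last noise variable, so
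$F_W(u)<0$ has probability at most $\eta/(1-\alpha)$. Therefore
\[
\|U_W^n\|\le C\alpha^{qn},\qquad \|1_-U_W^n\|\le C\eta,\qquad
\|U_V\|\le C\alpha^s\le C\zeta .
\]
The first two bounds give $\|1_-U_W^n\|\le C\sqrt\eta\,\alpha^{qn/2}$. So
$\Sigma=\sum_{n\ge1}\gamma^{-qn}U_W^n$ satisfies $\|\Sigma\|\le C\alpha^q$ and
$\|1_-\Sigma\|\le C\min(\alpha^q,\sqrt\eta)\le C\zeta$.

The operator $B=\gamma^{-q}U_W1_++\gamma^{-s}U_V1_-$ admits the factorisation
\[
I-B=(I-\gamma^{-q}U_W)(I+E1_-),\qquad E=\Sigma-\gamma^{-s}(I+\Sigma)U_V .
\]
Here $\|E\|\le C$ and $\|1_-E\|\le C\zeta\le1/2$. Hence $\|(I-B)^{-1}\|\le C$,
and
\[
1_-(I-B)^{-1}=(I+1_-E)^{-1}1_-(I+\Sigma).
\]
Now $\Sigma\pi_W=0$, and $(I-B)^{-1}$ preserves integrals because
$\int B\phi=0$. Using $h\ge1/2$, we obtain analytic functions
\begin{equation}
\tilde g(\gamma):=\int1_-(I-B)^{-1}\pi_W=g\,(1+O(\zeta)),\qquad
\tilde h(\gamma):=\int1_+(I-B)^{-1}\pi_V=h\,(1+O(\zeta)).
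\label{tilde}
\end{equation}
Let $\tilde\Pi$ be (\ref{Pi}) with $\tilde g,\tilde h$ in place of $g,h$.

\smallskip\emph{Step 2: a tower.}
The position alone need not reveal how much of a block has been completed, so
we record this as well. The tower has base $D^*$ and one level for each
nonempty proper prefix of $W$ and of $V$. That level is the interval reached
from $D^*$ by applying the prefix. A point of the base starts the block $W$ if
$u\ge0$, and $V$ otherwise. It applies one letter per step and returns to the
base when the block ends. Let $\hat P$ be the Markov operator of this chain.

Let $\hat\pi_W$ be the density obtained by applying the first letter of $W$ to
$\pi_W$, placed on the corresponding level, and define $\hat\pi_V$ likewise.
With $\phi_0$ the base component of $\phi$, put
\[
R\phi=\hat\pi_W\int1_+\phi_0+\hat\pi_V\int1_-\phi_0,\qquad Q=\hat P-R .
\]
Solving $(\gamma-Q)\phi=\psi$ level by level reduces it to
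$(I-B)\phi_0=\psi'$. Here $\psi'$ is the sum of the components of $\psi$, each
carried to the base and multiplied by $\gamma^{-j-1}$, where $j$ is the number
of steps taken. Thus $\|\psi'\|\le C\|\psi\|$, and $\gamma-Q$ is invertible
with
\[
\|(\gamma-Q)^{-1}\|\le Cm,\qquad \|R(\gamma-Q)^{-1}\|\le C .
\]
For $\psi=\hat\pi_W$ we have $\psi'=\gamma^{-q}\pi_W$, and for
$\psi=\hat\pi_V$ we have $\psi'=\gamma^{-s}\pi_V$. In the basis
$\hat\pi_W,\hat\pi_V$, the operator $I-R(\gamma-Q)^{-1}$ therefore has the
matrix
\[
\begin{pmatrix}1-(1-\tilde g)\gamma^{-q}&-\tilde h\gamma^{-s}\\
-\tilde g\gamma^{-q}&1-(1-\tilde h)\gamma^{-s}\end{pmatrix},
\]
whose determinant is $\gamma^{-m}\tilde\Pi(\gamma)$. The Weinstein-Aronszajn
formula \cite[Ch.~IV, \S6]{Kato} says that the eigenvalues of $Q+R$ in the
resolvent set of $Q$ are the zeros of this determinant, with the same
multiplicities. Inverting the matrix also gives
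$\|(\gamma-\hat P)^{-1}\|\le Cm/|\tilde\Pi(\gamma)|$.

\smallskip\emph{Step 3: back to the interval.}
The states reachable from $D$ form an invariant part of the tower, with base
$D$ by (i). Let $\hat P_D$ be the restriction of $\hat P$ to it. If
$u\in D^*$ and $u\ge d_+$, then $u-d_+\le C\alpha^s\theta$. Since
$F_W^{a'}(d_+)\le d_+$,
\[
d_-\le F_W(u)\le d_++C\alpha^m\theta-\theta(1-\xi).
\]
So $F_W(u)\in D$ except with probability $C\alpha^m$. The same holds for
$F_V(u)$ when $u<d_-$. The $2m$th power of the operator induced by $\hat P$ on
the quotient space thus has norm at most $C\alpha^m<4/9$. Consequently
$\hat P_D$ has the same eigenvalues in $\Omega$ as $\hat P$, with the same
multiplicities and the same resolvent bound.

Let $\mathcal F$ be the operator that forgets the level. By (i),
$\mathcal F\hat P_D=P_0\mathcal F$. For $k\ge m$, let $\mathcal L_k$ run the
chain on $X$ until its first visit to $D$, lift it to the base, and continue in
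the tower until time $k$. This is well defined by (ii), and
$\mathcal F\mathcal L_k=P_0^k$. By (iii), $\mathcal L_k\mathcal F=\hat P_D^k$
for $k\ge m+k_0$.

Where $\tilde\Pi(\gamma)\neq0$, the operator
\[
\sum_{j<m}\gamma^{-j-1}P_0^j
+\gamma^{-m}\mathcal F(\gamma-\hat P_D)^{-1}\mathcal L_m
\]
is a right inverse of $\gamma-P_0$, and so its inverse, as $P_0$ is compact.
Since $\tilde\Pi$ is bounded on $\Omega$,
\begin{equation}
\|(\gamma-P_0)^{-1}\|\le Cm/|\tilde\Pi(\gamma)| .
\label{res}
\end{equation}
At a zero of $\tilde\Pi$, the operator $\mathcal F$ intertwines the spectral
projections of $\hat P_D$ and $P_0$. It is injective on the generalised
eigenspace because $\mathcal L_k\mathcal F=\hat P_D^k$, and it maps onto that
of $P_0$ because $\mathcal F\mathcal L_k=P_0^k$. The eigenvalues of $P_0$ in
$\Omega$ are thus exactly the zeros of $\tilde\Pi$, with multiplicity.

\smallskip\emph{Step 4: finite $\beta$.}
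Let $P_t=P_0+t(P-P_0)$ for $0\le t\le1$, and suppose $P_t\phi=\gamma\phi$ with
$\|\phi\|=1$. By (\ref{pert}), $\|\phi\|_\infty\le3/(2\theta)$, and then
$\|(\gamma-P_0)\phi\|\le6\kappa$. So (\ref{res}) gives
$|\tilde\Pi(\gamma)|\le Cm\kappa$. Together with (\ref{tilde}), this proves the
first claim for large $C_0$. It also shows that no eigenvalue of the compact
operators $P_t$ meets a curve on which $|\Pi|>\mathcal E$. The number of
enclosed eigenvalues is therefore independent of $t$. At $t=0$ it is the number
of zeros of $\tilde\Pi$, which equals that of $\Pi$ by Rouch\'e's theorem.\qend

Statistical periodicity arises when $\eta$ is small, that is, when the inputs
lie mostly inside the tongue of $p/q$. The block $W$ is then repeated many
times before a block $V$ shifts the phase. The resulting eigenvalue formula is
of the type known for rare events \cite{KLiv}, but it is uniform in the period.
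We also obtain almost cyclic sets in the sense of \cite{DJ}.

\state{Theorem 3}
\emph{Suppose that $\eta$ and $\mu:=(g+m\kappa)m/q$ are below a constant
depending only on $\alpha$. Then $P$ is statistically periodic with period $q$
and defect $C\mu$, and}
\begin{equation}
\gamma_\omega^{\,q}=1-g(1-\omega^{-s})+O\bigl(g\sqrt\eta+g\mu+m\kappa\bigr).
\label{eig}
\end{equation}
\emph{There are disjoint intervals $A_j$, $j\in\mathbb Z/q\mathbb Z$, carrying
probability densities $\phi_j$ with $\|P\phi_j-\phi_{j+1}\|\le4g+8\kappa$.
Moreover, as $\eta\to0$,}
\begin{equation}
\log g\sim-\frac{(\log\eta)^2}{2\log(1/\alpha)} .
\label{tail}
\end{equation}

\pf Write $\Pi=(\gamma^q-1)(\gamma^s-1+h)+g(\gamma^s-1)$. Since $1-h\le g$, we
have $|\gamma^s-1+h|\ge1/2$ on $\Omega$. Hence
$|\Pi|\ge\frac12|\gamma^q-1|-3g$, while
$\mathcal E\le C_0\sqrt\eta\,(3g+|\gamma^q-1|)+C_0m\kappa$. So
$|\Pi|>\mathcal E$ whenever $|\gamma^q-1|\ge C_1(g+m\kappa)$, for a suitable
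$C_1>6$.

For small $\mu$, the set $|\gamma^q-1|\le C_1(g+m\kappa)$ consists of $q$
Jordan domains in $\Omega$, one around each $\omega$. On these,
$|\gamma-\omega|\le C\mu/m$. Each contains exactly one zero of $\Pi$, by
Rouch\'e's theorem applied to $(\gamma^q-1)(\gamma^s-1+h)$. By Theorem 2, each
contains one simple eigenvalue, and $\Omega$ contains no others. Substituting
$\gamma^s=\omega^s+O(\mu)$ and $h=1+O(\mu)$ in $|\Pi|\le\mathcal E$ gives
(\ref{eig}).

Next put $y_0(t)=(t-b(W))/(1-\alpha)$ and $y_{j+1}(t)=\alpha y_j(t)+t-W_j$,
with the indices of $W$ taken modulo $q$. This sequence has period $q$, and
each $y_j$ is affine in $t$ with slope $1/(1-\alpha)$. Let
$A_j=\{y_j(t):b(W)\le t<a'\}$. The inequality $F_W^{a'}(d_+)\le d_+$ gives
$A_0\subset[0,d_+)$, so $H=W_j$ on $A_j$ by (i). With the constant input
$b(W)$, the map (\ref{input}) sends $A_j$ into $A_{j+1}$. A point common to two
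of the intervals would make $W$ equal to a nontrivial cyclic shift of itself.
This is impossible because $\gcd(p,q)=1$.

Let $\rho_j$ be the density of $y_j(a+\theta Y)$. It is bounded by $1/\theta$
and gives $A_j$ mass $1-g$. The random affine step with letter $W_j$ carries
$\rho_j$ to $\rho_{j+1}$. The densities $\phi_j=\rho_j1_{A_j}/(1-g)$ satisfy
$\|\phi_j-\rho_j\|=2g$, so $\|P_0\phi_j-\phi_{j+1}\|\le4g$. By (\ref{pert}),
replacing $P_0$ with $P$ adds at most $8\kappa$.

Finally, let $n$ be the least integer with $\alpha^n\le\eta/2$. The event
$Y<\eta$ implies $\xi_j<\eta\alpha^{-j}/(1-\alpha)$ for all $j<n$. It is
implied by $\xi_j<\eta\alpha^{-j}/(2n)$ for all $j<n$. The products of these
two sets of thresholds bound $g$ from above and below, and both have logarithm
$-\frac12n^2\log(1/\alpha)+O(n\log n)$. This proves (\ref{tail}).\qend

Thus the oscillation lasts for a time of order $q/g$ or longer when $m\kappa$
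is small compared with $g$. It is the noise that sustains it. Take $\epsilon=0$
and remove the noise, keeping the same sets $A_j$. An orbit starting in $A_0$
is then attracted to $y_0(a)<0$, and has left the cycle after $n$ turns if
$\alpha^{qn}<\eta$. By (\ref{basic}) this takes at most $m+C$ steps, whereas
$1/g$ can be as large as $\alpha^{-(1+o(1))s^2/2}$, as we now show.

Let $a$ lie in no tongue, and follow the pairs with $b(V)<a<b(W)$ down the
tree. Each word is replaced infinitely often, since otherwise $a$ would be the
end of a tongue. Let $1/1=p_0/q_0>p_1/q_1>\cdots$ be the successive upper
fractions. They are the best approximations of the rotation number from above.
The difference $s_k=q_{k+1}-q_k$ is the denominator of the lower fraction when
$p_k/q_k$ is replaced, so $s_k$ is nondecreasing and tends to infinity. Put
$\theta_k=a_+(p_k/q_k)-a$ for $k\ge1$.

\state{Theorem 4}
\emph{Let $\epsilon=0$ and let $a$ lie in no tongue. Then
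$\theta_k\asymp\alpha^{q_k}$. For $\theta=\alpha^\tau\in(\theta_{k+1},\theta_k]$
and large $k$, Theorem 2 applies, with $\zeta\to0$ as $k\to\infty$ and}
\begin{equation}
\Pi(\gamma)=\gamma^{q_{k+1}}-(1-g)\gamma^{s_k}-g .
\label{tri}
\end{equation}
\emph{If also $\tau\le q_{k+1}-\sqrt{s_k}$, then $P$ is statistically periodic
with period $q_k$. Uniformly as $k\to\infty$, its defect tends to zero and}
\begin{equation}
\log g\sim-\tfrac12(q_{k+1}-\tau)^2\log(1/\alpha).
\end{equation}
\emph{These values of $\tau$ form a set of density one in $(0,\infty)$.}

\pf In the stated range of $\theta$, (\ref{pair}) holds with $q=q_k$, $s=s_k$
and $M=p_{k+1}/q_{k+1}$. Since $a>b(V)$, we have $\eta'>1$ and $h=1$, which
gives (\ref{tri}). Also $\zeta\le\alpha^{q_k}+\alpha^{s_k}$.

The distance $b(W)-a$ lies between $|I_M|$ and $\Gamma$. So (\ref{len}) gives
$\theta_k\asymp\alpha^{q_k}$ and $\eta\asymp\alpha^{q_{k+1}-\tau}$. If
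$\tau\le q_{k+1}-\sqrt{s_k}$, then $g\le C\eta\le C\alpha^{\sqrt{s_k}}$ and
$\mu\le g(1+s_k)\to0$, so Theorem 3 applies.

The $k$th range of $\tau$ has ends $q_k+O(1)$ and $q_{k+1}+O(1)$. Only a final
segment of length at most $\sqrt{s_k}+C=o(s_k)$ has been excluded from it. This
proves the last claim.\qend

As $\theta$ increases from $\theta_{k+1}$ to $\theta_k$, $g$ falls from $1$ to
nearly $0$. Equation (\ref{tri}) thus also describes the transition from the
roots of unity of order $q_{k+1}$ to those of order $q_k$. The period is at
most $\log\theta/\log\alpha+C$.

Theorem 2 covers centred noise as well, on replacing $a$ by $a-\theta/2$. If
the centre lies in no tongue, then $\eta,\eta'>1/2$, so neither $g$ nor $h$ is
small. The long lifetimes above rely on the noise being one-sided.

It remains to find chaotic maps near these parameters.

\state{Proposition 5}
\emph{For each $p/q\in(0,1)$ with $q\ge3$ there are parameters $(a,\epsilon)$,
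with $\epsilon>0$ and arbitrarily close to $(a_-(p/q),0)$, for which $f$ is
chaotic. For these parameters $P$ is asymptotically stable for all
$\theta\in(0,1-a)$.}

\pf In this proof constants may also depend on $p/q$. For small $\epsilon$ the
map has two nondegenerate critical points $\pm c$, where
$c\sim\epsilon\log(1/\epsilon)$ and $1-\sigma(c/\epsilon)=O(\epsilon)$.
Explicitly,
\[
f'(u)=\alpha\,
\frac{\sinh\frac{u-c}{2\epsilon}\,\sinh\frac{u+c}{2\epsilon}}
{\cosh^2\frac u{2\epsilon}} .
\]
So $\log|f'|$ has negative second derivative, and $f$ has negative Schwarzian
derivative. There is a unique fixed point $z=O(\epsilon)$. It lies in $(-c,c)$,
and $f'(z)<-1$. The interval $\Lambda=[f(c),f(-c)]$ is close to $[a-1,a]$ and
contains $[-c,c]$ and $f(X)$. We shall make both critical orbits land on $z$.

Take a pair whose upper fraction is $p/q$, and put $b=b(W)$. Choose $\delta>0$
so that $[b-\delta,b+\delta]\subset(0,1)$ is admissible, and let
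$D=[d_-,d_+)$ be its interval in the Lemma. If all inputs are within $\delta/2$
of $b$, the points strictly between two cuts are at distance at least
$\delta/2$ from $0$, since changing the preceding input by $\pm\delta/2$ cannot
change their sign. For $|u|\ge c$, a step of $f$ is a step of (\ref{input})
with input $a+O(\epsilon)$. Hence, for $|a-b|\le\delta/4$ and small $\epsilon$,
the orbit of $-c$ follows $V$, the orbits starting in $[c,d_+)$ follow $W$, and
$0<f'<\alpha$ at all intermediate points.

It follows that $\partial_af^q(c)\ge1$, whereas $\partial_az=1/(1-f'(z))<1$.
As $\epsilon\to0$, $f^q(c)-z$ tends uniformly to
$(1-\alpha^q)(a-b)/(1-\alpha)$. The equation
\begin{equation}
f^q(c)=z
\end{equation}
therefore defines a continuous curve $a(\epsilon)\to b$. We stay on this curve.
For each fixed $n\ge0$,
\begin{equation}
f^{s+nq}(-c)\to\alpha^{nq}v_0\quad(\epsilon\to0),\qquad
v_0=F_V^b(0)\in(0,d_+).
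\label{lim}
\end{equation}

On $[c,d_+)$ we have $f^q(u)\le z+\alpha^q(u-c)$, with $z<c$. So there is a
least $n=n(\epsilon)$ with $f^{s+nq}(-c)\le c$, and $n(\epsilon)\to\infty$ by
(\ref{lim}). If this inequality were strict for all small $\epsilon$, then
$n(\epsilon)$ would be locally constant, hence constant. So there are
arbitrarily small $\epsilon_1$ at which $f^{s+nq}(-c)=c$ for some $n$.

We now remove this connection between the critical points. The point
$y=f^{q-1}(c)$ satisfies $f(y)=z$ and $|y|\ge\delta/2$. It is interior to
$\Lambda$, because $q\ge3$ gives $|f^{q-2}(c)|\ge\delta/2$. Let
$\psi:\Lambda\to[-c,c]$ be the inverse of the decreasing branch of $f$. Put
$y^*=\psi(y)$ if $y<z$, and $y^*=\psi^2(y)$ if $y>z$. Then $y^*\in(z,c)$
depends continuously on $\epsilon$, and its orbit reaches $z$ without meeting
$\pm c$.

With $n$ as found at $\epsilon_1$, the function $f^{s+(n+1)q}(-c)-y^*$ of
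$\epsilon$ equals $z-y^*<0$ at $\epsilon_1$. By (\ref{lim}) it is positive near
$\epsilon=0$. Fix $\epsilon$ at one of its zeros in $(0,\epsilon_1)$. Both
critical orbits now land on $z$, so neither critical point is periodic. The
orbit of $c$ misses $-c$ and $y^*$, and hence the orbit of $-c$ misses $c$.

We use three published facts.
\begin{itemize}
\item For negative Schwarzian derivative, every nonrepelling cycle attracts a
critical point or an endpoint of the interval (Singer's theorem
\cite[Ch.~II]{dMvS}).
\item A smooth interval map with nonflat critical points and only repelling
cycles has no nondegenerate interval on which all iterates are monotone
\cite[Chs.~II and IV]{dMvS}.
\item Suppose that such a map is topologically exact, that its cycles are
hyperbolic repelling, and that the derivative grows exponentially along the
orbit of each critical value. Then it has an exponentially mixing, absolutely
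continuous invariant probability, and all its invariant probabilities have
positive Lyapunov exponent \cite[Corollary A]{RL}.
\end{itemize}
The endpoints of $\Lambda$ are the critical values, so all cycles of
$f|_\Lambda$ are hyperbolic repelling by the first fact. The derivative grows
exponentially along the orbits of the critical values, since they reach $z$
without meeting a critical point. It remains to prove topological exactness.

Call $[f(c),z]$ and $[z,f(-c)]$ the halves of $\Lambda$. The iterates of a
small one-sided neighbourhood of $z$ alternate sides until they leave $(-c,c)$,
which they must do by the second fact. After that they contain the two halves
alternately. Neighbourhoods on opposite sides of $z$ do so in opposite phase,
so a two-sided neighbourhood of $z$ eventually covers $\Lambda$.

Any nondegenerate interval has an iterate that contains a critical point, and
then one that contains $z$. A later iterate contains the half that has $y$ in
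its interior. Since $f(y)=z$ and $f'(y)>0$, the next one contains a two-sided
neighbourhood of $z$. Thus $f|_\Lambda$ is topologically exact, and $f$ is
chaotic.

Finally let $\theta>0$. For any density $\phi$, $P\phi$ is positive on some
interval. If a density is positive on an interval $U$, its image under $P$ is
positive on the interior of $f(U)$. By exactness, $P^n\phi>0$ on the interior
of $\Lambda$ for all large $n$. So $P$ cannot permute two or more densities
with disjoint supports, and it is asymptotically stable.\qend

The link with noise-induced order comes from an elementary bound. A stationary
density $\phi_*$ is at most $1/\theta$. Also $|f'|\le\alpha$ outside $[-c,c]$,
and $|f'|\le1/(4\epsilon)$ inside. For small $\epsilon>0$ the Lyapunov exponent
therefore satisfies
\begin{equation}
\int\log|f'|\,\phi_*\,du\le\log\alpha+C\,\frac\epsilon\theta\log^2\frac1\epsilon .
\label{lyap}
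\end{equation}
This holds whether or not $P$ is statistically periodic. So the exponent is
negative as soon as $\theta\gg\epsilon\log^2(1/\epsilon)$, and Theorem 2
identifies the periodic components of this ordered motion.

\smallskip\noindent\textit{Proof of Theorem 1.}
Choose a path in the tree that reaches the upper fraction $1/q$, then replaces
$V$ many times in succession, and afterwards replaces each word infinitely
often. It determines a point $a_*$ in no tongue, with $q_k=q$ for some $k$ and
with $s_k$ as large as we wish.

For $j=k,\dots,k+N-1$, take the noise level $\theta_j/2$. It lies strictly
between $\theta_{j+1}$ and $\theta_j$, because
$\theta_{j+1}\le C\alpha^{s_j}\theta_j$. At $(a,\epsilon)=(a_*,0)$ the
inequalities (\ref{pair}) are strict, and
\[
\eta\le C\alpha^{s_j},\qquad \mu\le C(1+s_j)\alpha^{s_j}.
\]
Since $s_j\ge s_k$, a large $s_k$ makes Theorem 3 applicable at all $N$ levels,
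with defect at most $\nu/2$. Nearby, the pair is unchanged and $\eta$, $g$ and
$\kappa$ are continuous in $(a,\epsilon,\theta)$. So the periodicity persists
with defect $\nu$.

The points $a_-(p_l/q_l)$ converge to $a_*$. Proposition 5 thus supplies
parameters satisfying (a) and (b) arbitrarily close to $(a_*,0)$. For small
$\epsilon$, (\ref{lyap}) completes (c).\qend

The same argument transfers any finite part of the cascade in Theorem 4 to
chaotic maps. For a fixed number of steps, almost every orbit of these maps
converges to the corresponding affine orbit as $(a,\epsilon)\to(a_*,0)$.
Without noise, therefore, all but an arbitrarily small fraction of $A_0$ still
leaves the cycle within $m+C$ steps.

Our results are asymptotic, and they do not certify the particular numerical
example of \cite{SP}, where $\alpha=1/2$, $\lambda=17/30$ and $\beta=120$.
There $a=2/15$ and $I_{1/3}=[1/7,2/7]$, so the range governed by the fraction
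$1/3$ ends at $\theta=16/105\approx0.152$. This agrees with the upper limit
$0.15$ reported in \cite{SP}. The period $6$ found there occurs at noise levels
where $\kappa$ is not small, and it is not covered by Theorem 2. Also, while
the statistical periodicity holds on open sets of parameters, we have not shown
that the chaotic parameters in Theorem 1 have positive measure.

In summary, noise-induced statistical periodicity occurs in chaotic
Lasota-Mackey maps with every period and in arbitrarily long cascades. The
periods are read from the Farey tree, and the lifetimes from the tail of a
weighted sum of the noise variables. The regime in which the noise is
comparable to the width of the sigmoid remains open.

\end{document}
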